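\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The rate of dynamical localization in the Anderson model]
{The rate of dynamical localization in the one-dimensional Anderson model with arbitrary bounded disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Anderson model on $\Z$ with a bounded potential of arbitrary non-degenerate law, Bernoulli laws included, and let $\psi_E$ denote its normalized eigenfunctions. We study the exponential rate of decay of
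\[
\E\Big[\sum_{E\in I}|\psi_E(0)\psi_E(n)|\Big]\qquad\text{as}\quad n\to\infty,
\]
where $I$ is an energy window. Jitomirskaya, Kr\"uger and Liu asked how this rate is related to the Lyapunov exponent. We prove that the upper and lower rates lie between $\kappa/2$ and $\kappa$, where $\kappa$ is the slowest rate of decay, over $I$, of the mean inverse norm of the transfer matrices. Both constants are optimal. At weak coupling $\lambda$ we find the exact asymptotics of the rates: half the minimal Lyapunov exponent for windows in the bulk away from the band centre, and $c_*\lambda^2$, with an explicit universal constant $c_*$, for the whole spectrum. The main tool is a deterministic bound on the correlator which takes the place of spectral averaging.

We give three applications. The rate is strictly smaller than the minimal Lyapunov exponent at every disorder. For the Bernoulli model it has order $\min\{\lambda^2,1\}$ at every coupling. Finally, Gogolin's exponent for the mean profile of a wave packet at weak disorder holds for every bounded law.
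\end{abstract}

\maketitle

\section{Introduction and main results}

The one-dimensional Anderson model is the random operator on $\ell^2(\Z)$ given by
\[
(H\psi)(j)=\psi(j+1)+\psi(j-1)+V_j\psi(j),
\]
where the $V_j$ are independent with a common law $\mu$. We assume throughout that $\mu$ has compact support and is not a point mass. No regularity is required. Almost surely, the spectrum of $H$ is $\Sigma=[-2,2]+\supp\mu$ and, by a theorem of Carmona, Klein and Martinelli \cite{CKM}, $H$ has an orthonormal basis of eigenfunctions. The eigenvalues are simple, and we write $\psi_E$ for a real normalized eigenfunction with eigenvalue $E$.

If $\psi$ solves the difference equation $H\psi=E\psi$, the vectors $\Psi(j)=(\psi(j+1),\psi(j))^T$ satisfy
\[
\Psi(j)=A_j(E)\Psi(j-1),\qquad A_j(E)=\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}.
\]
For $i\le j$ we put $M_{j,i}=A_j\cdots A_{i+1}$ and $M_{i,j}=M_{j,i}^{-1}$, and we write $M_n=M_{n,0}$. The Lyapunov exponent
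\[
L(E)=\lim_{n\to\infty}\frac1n\,\E\big[\log\|M_n(E)\|\big]
\]
is positive and continuous \cite{Fu,FK}, and each eigenfunction $\psi_E$ eventually decays at the rate $L(E)$, see \cite{JZ}.

The subject of this paper is the decay of eigenfunctions in the mean. By a \emph{window} we mean a finite union of non-degenerate compact intervals contained in $\Sigma$. The set $\Sigma$ itself is a window. For a window $I$ and $p\ge1$, let
\[
q_p(n,I)=\E\Big[\sum_{E\in I}|\psi_E(0)\psi_E(n)|^p\Big],
\]
where the sum runs over eigenvalues, and define
\[
\gamma_-(p,I)=\liminf_{n\to\infty}\frac{-\log q_p(n,I)}{n},\qquad
\gamma_+(p,I)=\limsup_{n\to\infty}\frac{-\log q_p(n,I)}{n}.
\]
The quantity $q_1$ is the mean eigenfunction correlator, which bounds the time evolution uniformly in time. The quantity $q_2$ is the mean long-time profile of a wave packet.

The rates $\gamma_\pm(1,I)$ were introduced by Jitomirskaya and Kr\"uger \cite{JK}. Jitomirskaya, Kr\"uger and Liu \cite{JKL} proved that, for the supercritical almost Mathieu operator with Diophantine frequency, both are equal to the Lyapunov exponent. They asked for the connection between $\gamma_\pm$ and $L$ in the Anderson model.

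For that model, the positivity of $\gamma_-$ goes back to Kunz and Souillard \cite{KS} when $\mu$ has a bounded density. Their method, like the fractional moment method, averages over the value of the potential at single sites, and so does not apply to Bernoulli laws. For arbitrary bounded laws, positivity was proved by Ge and Zhao \cite{GZ}, building on \cite{JK,JZ}. In the opposite direction, Macera \cite{Ma} showed that the rate in the mean falls below the Lyapunov rate when the disorder is large. At weak disorder there is a precise prediction in the physics literature. Gogolin \cite{Go} found that the mean density of a localized state decays four times more slowly than the typical density; see also \cite{KLP}. We are not aware of earlier upper and lower bounds on $\gamma_\pm$ that match, even up to a universal factor, for singular laws.

The answer that we give involves the negative moments of the transfer matrices. For $s>0$, let
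\[
\kappa(s,E)=-\lim_{n\to\infty}\frac1n\log\E\big[\|M_n(E)\|^{-s}\big],\qquad
\kappa(s,I)=\inf_{E\in I}\kappa(s,E).
\]
The expectation is supermultiplicative in $n$. Hence the limit exists, and
\begin{equation}\label{fekete}
\E\big[\|M_n(E)\|^{-s}\big]\le e^{-n\kappa(s,E)},\qquad n\ge0.
\end{equation}
The function $s\mapsto\kappa(s,E)$ is non-decreasing and concave. We also use
\[
\kappa^*(I)=-\lim_{n\to\infty}\frac1n\log\sup_{E\in I,\ |v|=1}\E\big[|M_n(E)v|^{-1}\big],
\]
where the limit exists by submultiplicativity. For singular laws, $\kappa^*(I)$ may be negative. We refer to Rush \cite{Ru} for a study of these two kinds of negative moments for general products in $\SL$.

Our first result holds at every disorder.

\begin{theorem}\label{general}
Let $p\ge1$.
\begin{enumerate}
\item[i)] For every law $\mu$ and every window $I$,
\[
0<\tfrac12\kappa(p,I)\le\gamma_-(1,I)\le\gamma_-(p,I)\le\gamma_+(p,I)\le\kappa(p,I).
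\]
\item[ii)] For every law $\mu$ and every window $I$, we also have $\gamma_-(1,I)\ge\kappa^*(I)$.
\item[iii)] The constant $\frac12$ in i) is optimal. For every $\eps>0$ there is a finitely supported law $\mu$ for which $I=[-2,2]$ is a window and
\[
\gamma_+(p,I)\le\big(\tfrac12+\eps\big)\kappa(p,I).
\]
\end{enumerate}
\end{theorem}

The loss of a factor two in iii) is caused by long palindromes in the potential. At weak disorder there is no such loss, and part ii) allows us to determine the rates asymptotically. Define
\begin{equation}\label{cstar}
c_*=\frac1{16}\,\min_f\frac{\int_0^\pi\big[(3+\cos4\theta)f'(\theta)^2+(1+3\cos4\theta)f(\theta)^2\big]\,\ud\theta}{\int_0^\pi f(\theta)^2\,\ud\theta},
\end{equation}
where $f$ ranges over the non-zero smooth real $\pi$-periodic functions. We shall see that $0<c_*<1/16$. Numerically, $c_*\approx0.0564$.

\begin{theorem}\label{weak}
Let $V_j=\lambda\omega_j$, where the $\omega_j$ are i.i.d.\ and bounded, with mean $0$ and variance $1$. Let $p\ge1$.
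\begin{enumerate}
\item[i)] If $I\subset(-2,2)\setminus\{0\}$ is a non-degenerate compact interval, then
\[
\lim_{\lambda\to0}\frac{\gamma_-(p,I)}{\lambda^2}=\lim_{\lambda\to0}\frac{\gamma_+(p,I)}{\lambda^2}=\lim_{\lambda\to0}\frac{\kappa(p,I)}{\lambda^2}=\min_{E\in I}\frac1{4(4-E^2)}.
\]
\item[ii)] For the whole spectrum,
\[
\lim_{\lambda\to0}\frac{\gamma_-(p,\Sigma)}{\lambda^2}=\lim_{\lambda\to0}\frac{\gamma_+(p,\Sigma)}{\lambda^2}=\lim_{\lambda\to0}\frac{\kappa(p,\Sigma)}{\lambda^2}=c_*.
\]
\end{enumerate}
\end{theorem}

In particular, the upper bound in Theorem \ref{general} i) is optimal as well. On an interval $I$ as in i), the formula of Pastur and Figotin \cite{PF} states that, uniformly in $E$,
\begin{equation}\label{pf}
L(E)=\frac{\lambda^2}{2(4-E^2)}+O(\lambda^3).
\end{equation}
Thus $\gamma_\pm(p,I)\sim\frac12\min_IL$ as $\lambda\to0$. The constant in ii) is smaller than the value $1/16$ suggested by i). This is an effect of the anomaly at the band centre \cite{KW,DG}.

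Two points are left open. We do not prove that $\gamma_-=\gamma_+$ at a fixed disorder, and we do not know whether the constant $\frac12$ remains optimal when $I$ is required to be the whole spectrum.

The lower bounds on $\gamma_-$ come from one deterministic inequality, Lemma \ref{key} below. We cut an eigenfunction at its lowest point between $0$ and $n$, and follow it outwards until it falls back to that level. On the two resulting intervals, the transfer matrices are controlled by an exponential functional of the logarithm of the eigenfunction, and are only polynomially large. This bounds the correlator by energy integrals of products of two independent factors. The principle of locating the energy with one interval and testing it on an independent one is familiar from the elimination of double resonances, see \cite{Bu,JZ}. The choice of the intervals is what produces sharp constants here.

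Section \ref{applications} contains the applications. Theorems \ref{general} and \ref{weak} are proved in Section \ref{proofs}. The Appendix states two classical results and proves three auxiliary lemmas.

\section{Applications}\label{applications}

\subsection{Comparison with the Lyapunov exponent}
The identity found in \cite{JKL} for the almost Mathieu operator fails for every Anderson model in our class. This extends the result of \cite{Ma} from large disorder to every disorder.

\begin{proposition}
For every law $\mu$, every window $I$ and every $p\ge1$,
\[
\gamma_+(p,I)<p\,\min_{E\in I}L(E).
\]
\end{proposition}

\begin{proof}
Let $E$ attain the minimum. By the central limit theorem (Theorem \ref{clt} in the Appendix), there is $\sigma>0$ such that, for large $n$, we have $\log\|M_n(E)\|\le nL(E)-\sigma\sqrt n$ with probability at least $1/10$. Hence $\E[\|M_n(E)\|^{-p}]>e^{-pnL(E)}$ for some $n$. By \eqref{fekete}, $\kappa(p,E)<pL(E)$, and Theorem \ref{general} i) applies.
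\end{proof}

\subsection{Potentials with atoms}
For $w>0$, put
\[
\Theta(w)=\E\big[\min\{1,w^2(V_0-V_1)^2\}\big].
\]

\begin{proposition}
There is an absolute constant $c>0$ such that, if $\mu$ has an atom at $x$, then
\[
c\,\Theta(1)\le\gamma_-(1,\Sigma)\le\gamma_+(1,\Sigma)\le\frac12\log\frac1{\mu(\{x\})}.
\]
If $V_j=\pm\lambda$ with equal probabilities, then $\gamma_\pm(1,\Sigma)/\min\{\lambda^2,1\}$ is bounded above and below by positive absolute constants, for all $\lambda>0$.
\end{proposition}

\begin{proof}
The lower bound follows from Theorem \ref{general} i) and Lemma \ref{gap} in the Appendix. For the upper bound, take $E=x$. If $V_j=x$, then
\[
A_{j+1}(x)A_j(x)=-\begin{pmatrix}1&x-V_{j+1}\\0&1\end{pmatrix}.
\]
Therefore $\|M_{2n}(x)\|=O(n)$ on the event $V_1=V_3=\dots=V_{2n-1}=x$, which has probability $\mu(\{x\})^n$. It follows that $\kappa(1,x)\le-\frac12\log\mu(\{x\})$. The last assertion follows from these bounds, together with Theorem \ref{weak} ii) for small $\lambda$.
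\end{proof}

For the Bernoulli model, $\min_\Sigma L\to\infty$ as $\lambda\to\infty$, by a result of Martinelli and Micheli \cite{MM}. So no inequality $\gamma_-\ge c\min_\Sigma L$ holds with a universal constant, and $\kappa$ cannot be replaced by $L$ in Theorem \ref{general}.

\subsection{The mean profile of a wave packet}
Let $a_t(n)=\langle\delta_n,e^{-itH}\one_I(H)\delta_0\rangle$, and consider
\[
d(n)=\E\Big[\sup_{t\in\R}|a_t(n)|\Big],\qquad
\bar d(n)=\lim_{T\to\infty}\frac1T\int_0^T\E\big[|a_t(n)|^2\big]\,\ud t.
\]

\begin{proposition}
Let $\gamma$ be the upper or the lower exponential rate of decay of either $d$ or $\bar d$.
\begin{enumerate}
\item[i)] For every law and every window, $\frac12\kappa(2,I)\le\gamma\le\kappa(2,I)$.
\item[ii)] In the setting of Theorem \ref{weak} i),
\[
\lim_{\lambda\to0}\frac{\gamma}{2\min_IL}=\frac14.
\]
In the setting of Theorem \ref{weak} ii), $\gamma/\lambda^2\to c_*$.
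\end{enumerate}
\end{proposition}

\begin{proof}
We have $a_t(n)=\sum_{E\in I}e^{-itE}\psi_E(0)\psi_E(n)$, and the eigenvalues are simple. Hence
\[
q_2(n,I)=\bar d(n)\le d(n)\le q_1(n,I).
\]
So $\gamma_-(1,I)\le\gamma\le\gamma_+(2,I)$, and we conclude by Theorems \ref{general} and \ref{weak} and by \eqref{pf}.
\end{proof}

Since the density $\psi_E^2$ decays at the rate $2L(E)$, the limit $1/4$ is the factor predicted in \cite{Go}.

\section{Proofs of Theorems \ref{general} and \ref{weak}}\label{proofs}

We fix $D\ge1$ such that $\|A_j(E)\|\le D$ whenever $E\in\Sigma$ and $V_j\in\supp\mu$. The letters $c,C$ denote positive constants which may change from line to line and do not depend on $n$. We write $\ud v$ for the uniform probability measure on the unit circle of $\R^2$.

Three elementary facts will be used repeatedly. First, $\|g^{-1}\|=\|g\|$ for $g\in\SL$. Second, exchanging the two coordinates conjugates $A_j$ to $A_j^{-1}$, so that estimates for solutions propagated to the right also hold for solutions propagated to the left. Third, if $h$ is homogeneous of degree $-2$ on $\R^2\setminus\{0\}$ and integrable on the circle, then
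\begin{equation}\label{area}
\int h(gv)\,\ud v=\int h(v)\,\ud v,\qquad g\in\SL.
\end{equation}
Indeed, for $h\ge0$ both sides equal the area of $\{h\ge1\}$ divided by $\pi$.

We begin with a form of the classical reduction of order. It bounds the transfer matrices by the exponential functional $\sum_ke^{-2\log|\Psi(k)|}$ of a single solution.

\begin{lemma}\label{functional}
Let $\psi\ne0$ be a real solution of the difference equation at an energy $E\in\Sigma$, and let $r_j=|\Psi(j)|$. Then, for $i\le j$,
\[
\|M_{j,i}(E)\|\le2D\,r_ir_j\sum_{k=i}^jr_k^{-2}.
\]
\end{lemma}

\begin{proof}
Attach to each $k$ the positively oriented orthonormal frame with first vector $\Psi(k)/r_k$. In these frames, $A_k$ is upper triangular, with diagonal $(r_k/r_{k-1},r_{k-1}/r_k)$ and with an off-diagonal entry $\beta_k$ such that $|\beta_k|\le D$. The product $M_{j,i}$ then has diagonal $(r_j/r_i,r_i/r_j)$ and off-diagonal entry
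\[
r_ir_j\sum_{k=i+1}^j\frac{\beta_k}{r_{k-1}r_k}.
\]
The diagonal part has norm at most $r_ir_j\sum_{k=i}^jr_k^{-2}$, and the off-diagonal part has norm at most $D$ times this quantity.
\end{proof}

Fix $n\ge1$. For integers $a\le0\le m\le n\le b$, put $\ell=b-a+1$ and
\begin{align*}
F(E)&=\one_{\{\|M_{m,a}(E)\|\le4D^2\ell\}}\int\frac{|M_{0,a}(E)v|}{|M_{m,a}(E)v|}\,\ud v,\\
G(E)&=\one_{\{\|M_{m,b}(E)\|\le4D^2\ell\}}\int\frac{|M_{n,b}(E)v|}{|M_{m,b}(E)v|}\,\ud v.
\end{align*}
We omit the dependence on $(a,m,b)$ from the notation. The function $F$ depends only on $V_{a+1},\dots,V_m$, and $G$ depends only on $V_{m+1},\dots,V_b$.

\begin{lemma}\label{key}
Let $I$ be a window. There is a constant $C$, depending only on $D$ and $I$, such that for every potential with values in $\supp\mu$,
\begin{equation}\label{key1}
\sum_{E\in I}|\Psi_E(0)|\,|\Psi_E(n)|\le C\sum_{(a,m,b)}\ell^4\int_IF(E)G(E)\,\ud E.
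\end{equation}
Moreover, for each triple $(a,m,b)$,
\begin{equation}\label{key2}
\int_I\big(F(E)^2+G(E)^2\big)\,\ud E\le C\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $E\in I$ be an eigenvalue, and write $\Psi=\Psi_E$ and $r_j=|\Psi(j)|$. Let $m$ minimize $r_j$ over $[0,n]$, and put $t=r_m>0$. Let $[a,b]$ be the largest interval containing $[0,n]$ on which $r_j\ge t$. It is finite because $r_j\to0$ at infinity, and by maximality $r_a,r_b\le Dt$. Set
\[
\mathcal N=\sum_{j=a}^br_j^2,\qquad\delta=\frac{t^2}{16D\ell\mathcal N}.
\]
We first show that the profile $(r_j)$ on $[a,b]$ is stable when the energy changes by at most $\delta$.

By Lemma \ref{functional}, $\|M_{j,i}(E)\|\le2D\ell\,r_ir_j/t^2$ for all $i,j\in[a,b]$. Let $|E'-E|\le\delta$, and let $P$ be the projection on the first coordinate. For $i\le j$, telescoping gives
\begin{equation}\label{duhamel}
M_{j,i}(E')-M_{j,i}(E)=(E'-E)\sum_{k=i+1}^jM_{j,k}(E')\,P\,M_{k-1,i}(E).
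\end{equation}
Let $\Gamma$ be the maximum of $\|M_{j,i}(E')\|\,t^2/(r_ir_j)$ over $i,j\in[a,b]$. Since $\sum_{k=a+1}^br_kr_{k-1}\le\mathcal N$, identity \eqref{duhamel} yields $\Gamma\le2D\ell+\Gamma/8$. Hence
\begin{equation}\label{stable}
\|M_{j,i}(E')\|\le4D\ell\,\frac{r_ir_j}{t^2},\qquad i,j\in[a,b].
\end{equation}
In particular, the indicators in $F(E')$ and $G(E')$ are equal to $1$.

Next, apply \eqref{duhamel} to $\Psi(i)$. This gives
\[
M_{j,i}(E')\Psi(i)-\Psi(j)=(E'-E)\sum_{k=i+1}^jM_{j,k}(E')P\,\Psi(k-1).
\]
Multiplying by $M_{i,j}(E')$ gives an identity of the same form with $i$ and $j$ exchanged. So, by \eqref{stable},
\[
|M_{j,i}(E')\Psi(i)-\Psi(j)|\le4D\ell\delta\,\frac{r_j\mathcal N}{t^2}=\frac{r_j}4,\qquad i,j\in[a,b].
\]
Now let $i\in\{a,b\}$, and let $v$ be a unit vector with $|v-\Psi(i)/r_i|\le(16D^3\ell)^{-1}$. By \eqref{stable} and $r_i\le Dt$, we have $|M_{j,i}(E')(r_iv-\Psi(i))|\le r_j/4$. Therefore
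\[
\tfrac12r_j\le r_i\,|M_{j,i}(E')v|\le\tfrac32r_j,\qquad j\in[a,b].
\]
These vectors $v$ form a set of measure at least $c/\ell$. It follows that $F(E')\ge cr_0/(\ell t)$ and $G(E')\ge cr_n/(\ell t)$.

Since $E\in I$ and $\delta\le1$, the set $I\cap[E-\delta,E+\delta]$ has measure at least $c\delta$. Integrating over this set, we obtain
\[
r_0r_n\le C\ell^3\Big(\sum_{j=a}^b|\Psi_E(j)|^2\Big)\int_IF(E')G(E')\,\ud E'.
\]
We sum this inequality over the eigenvalues which lead to a given triple $(a,m,b)$. By Bessel's inequality, $\sum_E\sum_{j=a}^b|\Psi_E(j)|^2\le2\ell$. Summing over the triples proves \eqref{key1}.

The bound \eqref{key2} is a version of Carmona's averaging formula \cite{Ca}. Fix a unit vector $v$ and write $\Phi(j)=M_{j,a}(E)v=(\phi(j+1),\phi(j))^T$. Differentiating the recurrence in $E$ gives, by induction on $m$,
\[
\phi(m)\,\partial_E\phi(m+1)-\phi(m+1)\,\partial_E\phi(m)=\sum_{j=a+1}^m\phi(j)^2.
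\]
Thus $|\Phi(m)|^{-2}\sum_{j=a+1}^m\phi(j)^2$ is the derivative of the argument of $\phi(m)+i\phi(m+1)$. The latter is a polynomial in $E$ of degree at most $m-a$ without real zeros. So the integral of this derivative over $\R$ is at most $\pi\ell$. For $E\in I$ we also have
\[
|\Phi(0)|^2\le D^2\Big(\sum_{j=a+1}^m\phi(j)^2+|\Phi(m)|^2\Big).
\]
This is trivial if $m=0$, and follows from $|\Phi(0)|\le D|\Phi(1)|$ otherwise. Hence
\[
\int_I\frac{|\Phi(0)|^2}{|\Phi(m)|^2}\,\ud E\le D^2(\pi\ell+|I|).
\]
Jensen's inequality in $v$ gives the bound for $F$. The bound for $G$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, parts i) and ii)]
We have $\kappa(p,I)\ge\kappa(1,I)>0$ by Lemma \ref{gap}, and $q_p\le q_1$ because $|\psi_E|\le1$. It remains to bound $\gamma_-(1,I)$ from below and $\gamma_+(p,I)$ from above.

\medskip
\emph{Lower bounds.} Let $E\in I$. By the Cauchy--Schwarz inequality, Markov's inequality and \eqref{fekete},
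\[
\E[F(E)]^2\le\E[F(E)^2]\;\P\big(\|M_{m,a}(E)\|\le4D^2\ell\big)\le C\ell^pe^{-(m-a)\kappa(p,I)}\,\E[F(E)^2].
\]
The same holds for $G$, with $b-m$ in place of $m-a$. Since $F$ and $G$ are independent, the Cauchy--Schwarz inequality in $E$ and \eqref{key2} give
\begin{equation}\label{first}
\E\int_IFG\,\ud E\le C\ell^{p+1}e^{-(b-a)\kappa(p,I)/2}.
\end{equation}
There are at most $\ell^2$ triples with a given value of $\ell$, and $\ell>n$. So \eqref{key1} yields
\begin{equation}\label{decay}
q_1(n,I)\le Cn^{p+7}e^{-n\kappa(p,I)/2},
\end{equation}
which is the lower bound in i).

For ii), let $u_k=\sup_{E\in I,|v|=1}\E[|M_k(E)v|^{-1}]$. Since $M_{m,0}$ is independent of $M_{0,a}$, we have $\E[F(E)]\le u_m$. By reflection, $\E[G(E)]\le u_{n-m}$. Hence, for every $\eps>0$,
\begin{equation}\label{second}
\E\int_IFG\,\ud E\le C_\eps e^{-n(\kappa^*(I)-\eps)}.
\end{equation}
Choose $R>1$ with $R\kappa(p,I)/2>\kappa^*(I)$. In \eqref{key1}, use \eqref{second} when $\ell\le Rn$ and \eqref{first} when $\ell>Rn$. This gives $\gamma_-(1,I)\ge\kappa^*(I)-\eps$, and ii) follows.

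\medskip
\emph{Upper bound.} Let $S=\sum_E|\Psi_E(0)|$, where the sum runs over all eigenvalues. We claim that
\begin{equation}\label{tail}
\P(S>8n^2)\le Ce^{-cn^2}.
\end{equation}
Since $\sum_y|\psi_E(y)|\ge1$, we have $\sum_E|\psi_E(0)|\le\sum_y\sum_E|\psi_E(0)\psi_E(y)|$. Each inner sum is at most $1$. By \eqref{decay} with $I=\Sigma$, the terms with $|y|>n^2$ have total expectation at most $Ce^{-cn^2}$. So $\sum_E|\psi_E(0)|\le2n^2+2$ outside an event of probability at most $Ce^{-cn^2}$. The same is true at the site $1$, and \eqref{tail} follows.

Fix $E_0\in I$ and $k\ge1$. By uniform continuity, there is an interval $J=[E_1-\eta,E_1+\eta]\subset I$ containing $E_0$, with $\eta>0$, such that
\begin{equation}\label{block}
\E\Big[\min_{E\in J}\|M_k(E)\|^{-p}\Big]\ge\tfrac12\,\E\big[\|M_k(E_0)\|^{-p}\big].
\end{equation}
Choose $x\in\supp\mu$ with $|E_1-x|\le2$. For $N$ large, a truncated plane wave gives a unit vector $f$, supported in $[-N,-1]$, such that $\|(H-E_1)f\|\le\eta/2$ whenever
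\[
|V_j-x|\le\eta/4,\qquad-N\le j\le-1.
\]
Let $\mathcal G$ be the event that these inequalities hold and that $|V_1-V_3|\ge\eta'$ and $|V_2-V_4|\ge\eta'$. For $\eta'>0$ small enough, $\P(\mathcal G)>0$.

On $\mathcal G$ we have $\|\one_J(H)f\|^2\ge3/4$, and therefore, almost surely,
\[
\frac34\le\sum_{E\in J}\sum_{j=-N}^{-1}\psi_E(j)^2\le ND^{2N}\sum_{E\in J}|\Psi_E(0)|^2.
\]
If also $S\le8n^2$, then some eigenvalue $E\in J$ satisfies $|\Psi_E(0)|\ge cn^{-2}$. For this eigenvalue, Lemma \ref{parity} in the Appendix gives
\[
\max_{0\le i\le5}|\psi_E(i)\psi_E(i+n)|\ge c\,|\Psi_E(0)|\,|\Psi_E(n)|\ge cn^{-4}\min_{E'\in J}\|M_{n,4}(E')\|^{-1}.
\]
For $n\ge4$, the last minimum is at most $1$ and is independent of $\mathcal G$. By stationarity,
\[
6\,q_p(n,I)\ge cn^{-4p}\Big(\P(\mathcal G)\,\E\Big[\min_{E\in J}\|M_{n,4}(E)\|^{-p}\Big]-\P(S>8n^2)\Big).
\]
Split $M_{n,4}$ into independent blocks of length $k$ and a bounded remainder. By \eqref{tail} and \eqref{block},
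\[
\gamma_+(p,I)\le\frac1k\Big(\log2-\log\E\big[\|M_k(E_0)\|^{-p}\big]\Big).
\]
Letting $k\to\infty$ and taking the infimum over $E_0\in I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, part iii)]
Let $K\ge5$, and fix algebraically independent numbers $u_1,\dots,u_K\in(1,2)$. Let $\lambda$ be large in terms of $K$, and let $\Lambda\ge3\lambda$. Define $\mu$ by giving mass $K^{-2}$ to $0$, and mass $\varpi=(K-1)/K^2$ to each of
\[
\lambda u_1,\ \dots,\ \lambda u_K,\ \Lambda.
\]
Then $I=[-2,2]$ is a window, and $1/(2K)\le\varpi\le1/K$. We shall prove that there is an absolute constant $C_0$ such that, for all $\Lambda\ge3\lambda$,
\begin{equation}\label{ex1}
\kappa(1,I)\ge\log K-C_0.
\end{equation}
We shall also prove that, given $\eps>0$, for $\Lambda$ large enough,
\begin{equation}\label{ex2}
\gamma_+(p,I)\le\big(\tfrac12+4\eps\big)\log(4K).
\end{equation}
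Since $\kappa(p,I)\ge\kappa(1,I)$, part iii) follows by taking $K$ large and $\eps$ small.

\medskip
\emph{Proof of \eqref{ex1}.} Fix $E\in I$ and $n\ge1$. The idea is that a word $(V_1,\dots,V_n)$ with a small transfer matrix is nearly determined by the shape of one solution.

By \eqref{area}, $\int|M_jv|^{-2}\,\ud v=1$. So the unit vectors $v$ such that $|M_jv|<(2n)^{-1/2}$ for some $1\le j\le n$ have measure at most $1/2$. For each word, we can therefore fix a solution $\psi$ on $[0,n+1]$ which has no zeros, whose moduli at neighbouring sites are different, and for which $\rho_j=\max\{|\psi(j)|,|\psi(j+1)|\}$ satisfies
\begin{equation}\label{levels}
\rho_0\le1,\qquad\rho_n\le\|M_n\|,\qquad\min_{0\le j\le n}\rho_j\ge\frac1{2\sqrt n}.
\end{equation}

A site $j\in[1,n]$ is a \emph{peak}, a \emph{dip}, \emph{ascending} or \emph{descending}, according as $|\psi|$ has a local maximum, has a local minimum, increases or decreases at $j$. At a peak, $|E-V_j|\le2$, so $V_j=0$. Hence, if the word has $k$ zeros, there are at most $k+1$ dips.

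Call $j$ \emph{active} if it is ascending or descending and $V_j\in\{\lambda u_1,\dots,\lambda u_K\}$. If $j$ is active and ascending, then
\[
\rho_{j-1}=|\psi(j)|,\qquad\rho_j\ge(\lambda-3)|\psi(j)|>K|\psi(j)|.
\]
The \emph{partner} $j'$ of such a site is the smallest $e\in(j,n]$ with $\rho_e\le K|\psi(j)|$, if there is one. Symmetrically, the partner of an active descending site $j$ is the largest $e\in[1,j)$ with $\rho_{e-1}\le K|\psi(j)|$. An active site without a partner is \emph{single}.

If $j$ is single and ascending, then $\rho_e>K|\psi(j)|$ for all $e\in[j,n]$. So $|\psi|$ increases by a factor at least $K$ from one such site to the next, and $\rho_n$ exceeds $K$ times its value at the last one. By \eqref{levels}, the number $r_+$ of these sites satisfies $K^{r_+}\le2\sqrt n\,\|M_n\|$. In the same way, the number $r_-$ of single descending sites satisfies $K^{r_-}\le2\sqrt n$. With $r=r_++r_-$, we get
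\begin{equation}\label{single}
\|M_n\|^{-1}\le4nK^{-r}.
\end{equation}

The \emph{pattern} of a word records the type of each site, the positions of the values $0$ and $\Lambda$, and the partner of each site that has one. It determines $k$ and $r$. There are at most $C_1^n$ patterns, with $C_1$ absolute. To see this, let $j<i\le j'$, with $j$ and $i$ active and ascending. Then
\[
|\psi(i)|=\rho_{i-1}>K|\psi(j)|\ge\rho_{j'},
\]
so $i<j'$, and $i$ has a partner $i'\le j'$. Thus the intervals $[j,j']$ attached to ascending sites are nested or disjoint. Such a family is determined by its set of left endpoints and its multiset of right endpoints, which leaves at most $2^n4^n$ possibilities. The same applies to descending sites.

Fix a pattern, and fix the values of $V$ at the dips and at the single sites. There are at most $K^{k+1+r}$ choices for these values. We claim that the resulting class contains at most $4^n$ words.

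The only values not yet fixed are those at the active sites with a partner. If an active site $i$ lies strictly between $j$ and $j'$, then $|\psi(i)|=\min\{\rho_{i-1},\rho_i\}>|\psi(j)|$. We order the remaining sites by decreasing $|\psi|$, using one fixed word of the class, and reveal their values in this order. When we come to $j$, all values strictly between $j$ and $j'$ are known. So it suffices to show that $V_j$ takes at most four values among the words of the class which agree strictly between $j$ and $j'$. By symmetry, we may assume that $j$ is ascending.

Consider two such words $V$ and $\tilde V$, with solutions $\psi$ and $\tilde\psi$, and put
\[
W_e=\psi(e+1)\tilde\psi(e)-\psi(e)\tilde\psi(e+1).
\]
Then $W_e-W_{e-1}=(\tilde V_e-V_e)\psi(e)\tilde\psi(e)$. If the words also agree at $j'$, then $W_j=W_{j'}$, and so
\[
|V_j-\tilde V_j|\le\frac{|W_{j-1}|+|W_{j'}|}{|\psi(j)\tilde\psi(j)|}\le2+2K^2.
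\]
For large $\lambda$, this forces $V_j=\tilde V_j$.

Hence five words with distinct values of $V_j$ would have five distinct values of $V_{j'}$. The site $j'$ would then be active, and it would be descending because $\rho_{j'-1}>\rho_{j'}$. By the difference equation at $j$ and at $j'$, the numbers
\[
X=-\frac{\psi(j+1)}{\lambda\psi(j)},\qquad Y=-\frac{\psi(j'-1)}{\lambda\psi(j')}
\]
would lie within $3/\lambda$ of $V_j/\lambda$ and $V_{j'}/\lambda$, respectively. The relation $\Psi(j'-1)=M_{j'-1,j}\Psi(j)$ shows that $Y$ is the image of $X$ under an orientation-reversing M\"obius map, which is the same for the five words. For large $\lambda$, this contradicts Lemma \ref{mobius} in the Appendix. The claim is proved.

A word with $k$ zeros has probability at most $K^{-n-k}$. By \eqref{single}, each pattern contributes at most
\[
K^{k+1+r}\,4^n\cdot K^{-n-k}\cdot4nK^{-r}=4nK\,(4/K)^n
\]
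to $\E[\|M_n(E)\|^{-1}]$. This proves \eqref{ex1}, with $C_0=\log(4C_1)$.

\medskip
\emph{Proof of \eqref{ex2}.} We use the Wronskian argument for palindromes of Jitomirskaya and Simon \cite{JS}, see also \cite{JKL}. Let $N=\lceil\eps n\rceil$, and let $\mathcal P_n$ be the event that
\begin{gather*}
V_0=V_n=0,\qquad V_j=V_{n-j}\in\{\lambda u_1,\dots,\lambda u_K\}\quad\text{for }0<j<n,\\
V_j=V_{n-j}=\Lambda\quad\text{for }-2N\le j\le-1.
\end{gather*}
Since $K\varpi^2\ge1/(4K)$, we have $\P(\mathcal P_n)\ge c(4K)^{-n/2-4N}$.

Assume that $\mathcal P_n$ holds. Let $\psi=\psi_E$ with $E\in I$, and put $\psi_\pm(j)=\frac12(\psi(j)\pm\psi(n-j))$. Both functions solve the difference equation on $[-2N,n+2N]$. Where $V_j=\Lambda$, we have
\[
|\psi(j)|\le\varrho\max\{|\psi(j-1)|,|\psi(j+1)|\},\qquad\varrho=\frac2{\Lambda-2}.
\]
As $|\psi|\le1$, iteration shows that $|\psi_\pm|\le\varrho^N$ at the sites $-N-1$ and $-N$. So the Wronskian $W$ of $\psi_+$ and $\psi_-$ satisfies $|W|\le2\varrho^{2N}$.

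Let $m=\lfloor n/2\rfloor$. If $n$ is odd, then $\Psi_+(m)$ and $\Psi_-(m)$ are multiples of $(1,1)^T$ and $(1,-1)^T$. If $n$ is even, they are multiples of $((E-V_m)/2,1)^T$ and $(1,0)^T$. In both cases $|\Psi_+(m)|\,|\Psi_-(m)|\le3\lambda|W|$. Since $\|A_j(E)\|\le3\lambda$ for $1\le j\le m$, we get
\[
|\psi(0)^2-\psi(n)^2|=4|\psi_+(0)\psi_-(0)|\le8(3\lambda)^{n+1}\varrho^{2N}\le e^{-n},
\]
provided that $\Lambda$ is large in terms of $\lambda$ and $\eps$.

Because $V_0=0$, we have $\|H\delta_0\|^2=2$, and so $\sum_{E\in I}\psi_E(0)^2\ge1/2$. If also $S\le8n^2$, then some eigenvalue $E\in I$ satisfies $|\psi_E(0)|\ge(16n^2)^{-1}$. For large $n$, this implies $|\psi_E(0)\psi_E(n)|\ge cn^{-4}$. Hence
\[
q_p(n,I)\ge cn^{-4p}\big(\P(\mathcal P_n)-\P(S>8n^2)\big),
\]
and \eqref{ex2} follows from \eqref{tail}.
\end{proof}

By Theorem \ref{general}, the proof of Theorem \ref{weak} reduces to estimates at fixed energies. We obtain them from approximate eigenfunctions of the transfer operator.

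\begin{lemma}\label{test}
Let $0<s\le1$, $k\in\{1,2\}$ and $\alpha,\beta\in[-1,1]$. Let $h$ be positive, continuous and homogeneous of degree $-s$ on $\R^2\setminus\{0\}$. Suppose that, for some $E\in\Sigma$ and all $v\ne0$,
\[
e^{-k\beta}h(v)\le\E\big[h(M_k(E)v)\big]\le e^{-k\alpha}h(v).
\]
Then, for all $n$ and all unit vectors $v$,
\[
C^{-1}e^{-\beta n}\le\E\big[|M_n(E)v|^{-s}\big]\le Ce^{-\alpha n},
\]
where $C$ depends only on $D$ and on the ratio $\max h/\min h$ over the unit circle. If $s<1$, then $\alpha\le\kappa(s,E)\le\beta$.
\end{lemma}

\begin{proof}
The first assertion follows by iteration. For the second, let $e$ be a unit vector with $|Me|=\|M\|$. Then $\|M\|\,|\langle v,e\rangle|\le|Mv|\le\|M\|$ for unit vectors $v$. For $s<1$, it follows that
\[
\|M\|^{-s}\le\int|Mv|^{-s}\,\ud v\le C_s\|M\|^{-s}.\qedhere
\]
\end{proof}

To pass from $s<1$ to $p\ge1$, we use that $\kappa(\cdot,E)$ is concave and non-decreasing. For $0<\eta<1/2$, this gives
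\begin{equation}\label{concave}
\kappa(p,E)\le\kappa(1-\eta,E)+\frac p\eta\big(\kappa(1-\eta,E)-\kappa(1-2\eta,E)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{weak}]
For small $\lambda>0$, the set $\Sigma$ is an interval which contains $[-2,2]$ and has endpoints $\pm2+O(\lambda)$.

\medskip
i) Fix $\delta>0$. Let $E=2\cos\vartheta$, with $\vartheta\in(0,\pi)$ and $0<|E|\le2-\delta$. The error terms below are uniform in such $E$ and in $s\in(0,1]$. As in \cite{PF}, we represent $v=(v_1,v_2)^T$ by the complex number $z=v_1-e^{-i\vartheta}v_2$. Then $A_1(E)v$ is represented by
\[
z'=e^{i\vartheta}z-\xi\,\mathrm{Im}(e^{i\vartheta}z),\qquad\xi=\frac{\lambda\omega_1}{\sin\vartheta}.
\]
With $\varphi=\arg z$, we have
\[
|z'|^2/|z|^2=1-\xi\sin2(\varphi+\vartheta)+\xi^2\sin^2(\varphi+\vartheta).
\]
Taylor's formula gives
\[
|z|^s\,\E\big[|z'|^{-s}\big]=1+\frac{\lambda^2}{\sin^2\vartheta}\Big(g_s(\varphi+\vartheta)-\frac{s(2-s)}{16}\Big)+O(\lambda^3),
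\]
where $g_s(\varphi)=\frac s4\cos2\varphi-\frac{s(s+2)}{16}\cos4\varphi$.

To remove the oscillating term, let $f$ be the trigonometric polynomial with frequencies $\pm2,\pm4$ such that
\[
f(\varphi)-f(\varphi+\vartheta)=\frac{\lambda^2}{\sin^2\vartheta}\,g_s(\varphi+\vartheta).
\]
Since $|1-e^{2i\vartheta}|=2\sin\vartheta$ and $|1-e^{4i\vartheta}|=2|E|\sin\vartheta$, we have $\|f\|_{C^2}\le C\lambda^2/|E|$. As $\E[\omega_1]=0$, Taylor's formula also gives
\[
|z|^s\,\E\big[|z'|^{-s}f(\arg z')\big]=f(\varphi+\vartheta)+O(\lambda^2\|f\|_{C^2}).
\]
Let $T$ be a large constant, and suppose that $|E|\ge T\lambda^2$, so that $|f|\le1/2$. The function $h(v)=|z|^{-s}(1+f(\arg z))$ is then uniformly comparable to $|v|^{-s}$. Since $4\sin^2\vartheta=4-E^2$, it satisfies
\begin{equation}\label{bulk}
\frac{\E[h(A_1(E)v)]}{h(v)}=1-\frac{s(2-s)\lambda^2}{4(4-E^2)}+O\Big(\lambda^3+\frac{\lambda^4}{|E|}\Big),
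\end{equation}
with an implied constant that does not depend on $T$.

Let $I$ be as in i). By \eqref{bulk} and Lemma \ref{test} with $s=1$,
\[
\kappa^*(I)\ge\min_{E\in I}\frac{\lambda^2}{4(4-E^2)}-O(\lambda^3).
\]
For $E\in I$ and $s<1$, the same lemma gives $\lambda^{-2}\kappa(s,E)\to s(2-s)/(4(4-E^2))$. Inserting this in \eqref{concave}, we find
\[
\limsup_{\lambda\to0}\frac{\kappa(p,E)}{\lambda^2}\le\frac{1+3p\eta}{4(4-E^2)}.
\]
We let $\eta\to0$. Part i) follows, because $\kappa^*(I)\le\gamma_-(p,I)\le\gamma_+(p,I)\le\kappa(p,I)$ by Theorem \ref{general}.

\medskip
ii) We must also treat the centre and the edges of the band. Near the centre we group the matrices in pairs, as is usual for this anomaly \cite{DG,SB}. Let $E=\zeta\lambda^2$ with $|\zeta|\le T$, and put
\[
U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\mathcal X=v_2\,\partial_{v_1},\qquad\mathcal Y=v_1\,\partial_{v_2}.
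\]
A direct computation gives $M_2(E)=-U(E-V_2)\,U(V_1-E)^T$. So, for a smooth even homogeneous function $h$ and a unit vector $v$,
\begin{equation}\label{centre}
\E\big[h(M_2(E)v)\big]=h(v)+\lambda^2\mathcal L_\zeta h(v)+O(\lambda^3),\qquad
\mathcal L_\zeta=\tfrac12(\mathcal X^2+\mathcal Y^2)+\zeta(\mathcal X-\mathcal Y).
\end{equation}
For degrees in $[-1,0)$, the implied constant depends only on $T$, on the law of $\omega_1$ and on the $C^3$ norm of $h$ on the circle.

In polar coordinates, write $h=r^{-s}f(\theta)$. Then $\mathcal L_\zeta$ acts on $f$ as a second order operator on $\R/\pi\Z$, with leading coefficient $\frac12(\sin^4\theta+\cos^4\theta)>0$. Its coefficients are polynomials in $(s,\zeta)$. Let $-2c(s,\zeta)$ be its principal eigenvalue, given by Theorem \ref{principal} in the Appendix. We use the corresponding positive eigenfunction in \eqref{centre} and in Lemma \ref{test}, with $k=2$. This gives
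\begin{equation}\label{centre1}
\kappa(s,0)=c(s,0)\lambda^2+O(\lambda^3),\qquad0<s<1,
\end{equation}
and, uniformly in $|\zeta|\le T$,
\begin{equation}\label{centre2}
\sup_{|v|=1}\E\big[|M_n(\zeta\lambda^2)v|^{-1}\big]\le C\exp\big\{-n\big(c(1,\zeta)\lambda^2-C\lambda^3\big)\big\}.
\end{equation}

By \eqref{area}, the pairing $\int h_1h_2\,\ud v$ between functions of degrees $-s$ and $s-2$ is invariant under $\SL$. Hence $\mathcal X$ and $\mathcal Y$ are skew-symmetric for this pairing, and $\mathcal L_0$ is symmetric. Pairing the two positive eigenfunctions gives $c(s,0)=c(2-s,0)$. In particular,
\begin{equation}\label{flat}
\partial_sc(1,0)=0.
\end{equation}

For $s=1$, the pairing is the inner product of $L^2(\ud v)$. So the positive eigenfunction $h$ of $\mathcal L_\zeta$ satisfies
\[
c(1,\zeta)=\frac{\|\mathcal Xh\|^2+\|\mathcal Yh\|^2}{4\|h\|^2}.
\]
The operator $\mathcal L_0$ is self-adjoint, so $c(1,0)$ is the minimum of this quotient. For $h=f(\theta)/r$ we have, on the unit circle,
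\[
\mathcal Xh=-\sin\theta\,(f\cos\theta+f'\sin\theta),\qquad\mathcal Yh=\cos\theta\,(f'\cos\theta-f\sin\theta),
\]
and therefore
\[
(\mathcal Xh)^2+(\mathcal Yh)^2=\tfrac14(3+\cos4\theta)f'^2+\tfrac14(1-\cos4\theta)f^2-\tfrac14\sin4\theta\,(f^2)'.
\]
After an integration by parts, comparison with \eqref{cstar} shows that
\begin{equation}\label{rayleigh}
c(1,\zeta)\ge c(1,0)=c_*.
\end{equation}
We have $c_*>0$, because $\mathcal Xh=\mathcal Yh=0$ forces $h=0$. We have $c_*<1/16$, because $f=1$ gives the value $1/16$ and does not solve the Euler--Lagrange equation.

We now combine \eqref{concave} with \eqref{centre1}, and let first $\lambda\to0$ and then $\eta\to0$. By \eqref{flat},
\begin{equation}\label{fullupper}
\limsup_{\lambda\to0}\frac{\kappa(p,\Sigma)}{\lambda^2}\le\limsup_{\lambda\to0}\frac{\kappa(p,0)}{\lambda^2}\le c_*.
\end{equation}

For the lower bound, we start with the edges. Let $c_0$ be the constant of Lemma \ref{gap}, and choose $N$ with $2c_0N^2\ge N+2$. When $\lambda=0$ and $E=\pm2$, the upper left entry of $M_N(E)$ has modulus $N+1$. So there is $\delta\in(0,1)$ such that this modulus is at least $N$ for all small $\lambda$ and all $E$ in the window
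\[
I_1=\{E\in\Sigma:|E|\ge2-\delta\}.
\]
For small $\lambda$ we have $\Theta(N)=2N^2\lambda^2$, and Lemma \ref{gap} gives $\kappa(1,I_1)\ge\lambda^2$. By Theorem \ref{general} i),
\[
\gamma_-(1,I_1)\ge\lambda^2/2>c_*\lambda^2.
\]

Finally, let $I_0=[-2+\delta,2-\delta]$. For $E\in I_0$ with $|E|\ge T\lambda^2$, the right side of \eqref{bulk} with $s=1$ is at most $1-(\frac1{16}-\frac CT)\lambda^2+O(\lambda^3)$. We fix $T$ so that $\frac1{16}-\frac CT\ge c_*$. For $|E|\le T\lambda^2$, we use \eqref{centre2} and \eqref{rayleigh}. Together with Lemma \ref{test}, these bounds give $\kappa^*(I_0)\ge c_*\lambda^2-O(\lambda^3)$. By Theorem \ref{general} ii), the same lower bound holds for $\gamma_-(1,I_0)$.

Since $q_p(n,\Sigma)\le q_1(n,I_0)+q_1(n,I_1)$, we obtain $\gamma_-(p,\Sigma)\ge c_*\lambda^2-O(\lambda^3)$. With \eqref{fullupper} and Theorem \ref{general} i), this completes the proof.
\end{proof}

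\section{Appendix}

The first of the two classical results is the central limit theorem of Le Page, see \cite{BL} and \cite[Theorem 1.1]{BQ}. It applies because, at every real energy, the possible values of $A_1(E)$ generate an unbounded, strongly irreducible semigroup.

\begin{theorem}\label{clt}
For every $E\in\R$, the variables $(\log\|M_n(E)\|-nL(E))/\sqrt n$ converge in law to a centred Gaussian variable with positive variance.
\end{theorem}

The second combines the Krein--Rutman theorem with analytic perturbation theory \cite[Chapter VII]{Ka} and elliptic regularity.

\begin{theorem}\label{principal}
Let $a,b,d$ be smooth real functions on a circle, with $a>0$. The operator $f\mapsto af''+bf'+df$ has exactly one eigenvalue with a strictly positive eigenfunction. This eigenvalue is real, is algebraically simple, and has the largest real part in the spectrum. If $b$ and $d$ depend polynomially on real parameters, then the eigenvalue is analytic in the parameters, and the normalized eigenfunction depends continuously on them in every $C^k$ norm.
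\end{theorem}

The next lemma uses a unitary representation of $\SL$ to bound transfer matrices. This idea goes back to Furstenberg \cite{Fu}, and was made quantitative for Bernoulli potentials by Shubin, Vakilian and Wolff \cite{SVW}. We need a version that improves near the band edges.

\begin{lemma}\label{gap}
There is an absolute constant $c_0>0$ with the following property. Let $E\in\R$, $N\ge0$ and $w>0$. If the upper left entry of $M_N(E)$ has modulus at least $w$ almost surely, then
\[
\kappa(1,E)\ge\frac{c_0\,\Theta(w)}{N+2}.
\]
In particular, taking $N=0$, we have $\kappa(1,E)\ge c_0\Theta(1)/2>0$ for every $E$.
\end{lemma}

\begin{proof}
Consider the even functions on $\R^2\setminus\{0\}$ which are homogeneous of degree $-1$, with the norm of $L^2(\ud v)$. By \eqref{area}, the formula $\pi(g)h=h\circ g^{-1}$ defines a unitary representation of $\SL$ on this space. For $h_0(v)=|v|^{-1}$ we have $\langle\pi(g)h_0,h_0\rangle\ge\|g\|^{-1}$. By independence,
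\[
\E\big[\|M_{k(N+2)}\|^{-1}\big]\le\big\|\E[\pi(M_{N+2})]\big\|^k,\qquad k\ge1.
\]
So it suffices to prove that $\|\E[\pi(M_{N+2})]\|\le e^{-c_0\Theta(w)}$.

We first claim that, for every unit vector $h$ and all real $\tau,\tau'$,
\begin{equation}\label{pingpong}
e(h):=\max\big\{\|\pi(U(\tau))h-h\|,\ \|\pi(U(\tau')^T)h-h\|\big\}\ge\tfrac1{24}\min\big\{1,|\tau\tau'|^{1/2}\big\}.
\end{equation}
We may assume that $\tau\tau'\ne0$ and, after conjugating by a diagonal matrix, that $|\tau|=|\tau'|$. Let $k=\lceil2/|\tau|\rceil$, $S_1=\{|v_1|>|v_2|\}$ and $S_2=\{|v_1|<|v_2|\}$. The four cones $U(\pm k\tau)S_2$ and $U(\pm k\tau')^TS_1$ are pairwise disjoint. For a cone $S'$, put $\nu(S')=\int\one_{S'}|h|^2\,\ud v$. By \eqref{area},
\[
\nu(gS')\ge\nu(S')-2\|\pi(g)h-h\|.
\]
Summing over the four cones gives $1\ge2-8k\,e(h)$. So $e(h)\ge1/(8k)$, which implies \eqref{pingpong}.

Let $A^0$ be the matrix $A_1(E)$ with $V_1$ replaced by $0$. Then
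\[
M_{N+2}=U(-V_{N+2})\,B\,U(-V_1)\,A^0,\qquad B=A^0M_{N+1,1}.
\]
The lower left entry $\beta$ of $B$ is the upper left entry of $M_{N+1,1}$, so $|\beta|\ge w$. For suitable $\alpha,\alpha'$ we can write
\[
B=U(\alpha)\,Q\,U(\alpha'),\qquad Q=\begin{pmatrix}0&-1/\beta\\ \beta&0\end{pmatrix}.
\]
Since $U(x)Q=Q\,U(-\beta^2x)^T$, it follows that
\[
M_{N+2}=U(\alpha)Q\cdot U(\beta^2V_{N+2})^T\,U(-V_1)\cdot U(\alpha')A^0.
\]
We condition on $B$. It then suffices to bound $\|T_2T_1\|$ for a fixed $\beta$, where
\[
T_1=\E\big[\pi(U(-V_0))\big],\qquad T_2=\E\big[\pi(U(\beta^2V_0)^T)\big].
\]

Let $h$ be a unit vector. Put $h_1=T_1h$, $\|T_2h_1\|^2=1-\eps$ and $Z=V_0-V_1$. The operator $T_1$ is a contraction which commutes with $\pi(U(Z))$. Hence
\begin{align*}
\E\big[\|\pi(U(Z))h_1-h_1\|^2\big]&\le\E\big[\|\pi(U(Z))h-h\|^2\big]=2\big(1-\|h_1\|^2\big),\\
\E\big[\|\pi(U(\beta^2Z)^T)h_1-h_1\|^2\big]&=2\big(\|h_1\|^2-\|T_2h_1\|^2\big).
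\end{align*}
Adding these relations and using \eqref{pingpong}, we get
\[
2\eps\ge\|h_1\|^2\,\Theta(w)/576\ge(1-\eps)\Theta(w)/576.
\]
Since $\Theta(w)\le1$, this gives $\eps\ge\Theta(w)/1153$. The lemma follows, with $c_0=1/2306$.
\end{proof}

\begin{lemma}\label{parity}
For every $\eta'>0$ there is $c>0$ with the following property. Suppose that the potential takes values in $\supp\mu$, that $|V_1-V_3|\ge\eta'$ and that $|V_2-V_4|\ge\eta'$. Then every real solution $\psi$ at an energy $E\in\Sigma$ satisfies
\[
\max_{0\le i\le5}|\psi(i)\psi(i+n)|\ge c\,|\Psi(0)|\,|\Psi(n)|,\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
We may assume that $\psi\ne0$. For $0\le i\le5$, put $x_i=\psi(i)/|\Psi(0)|$ and $y_i=\psi(i+n)/|\Psi(n)|$. These are continuous functions of $E$, of two unit vectors and of eight values of the potential, all of which range over compact sets. So it suffices to show that the products $x_iy_i$ cannot all vanish.

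Neither sequence has two consecutive zeros. If all the products vanish, the zeros of $x$ and $y$ must therefore alternate. Then either $x_0=x_2=x_4=0$ or $x_1=x_3=x_5=0$. The difference equation gives $V_1=V_3=E$ in the first case, and $V_2=V_4=E$ in the second. Both are excluded.
\end{proof}

\begin{lemma}\label{mobius}
Let $u_1,\dots,u_K$ be algebraically independent real numbers. There is $\eta>0$ such that no orientation-reversing real M\"obius map sends five points, lying within $\eta$ of five distinct $u_i$, to points lying within $\eta$ of five distinct $u_i$.
\end{lemma}

\begin{proof}
A M\"obius map depends continuously on three distinct points and their distinct images. If the lemma were false, a limit as $\eta\to0$ would therefore give an orientation-reversing M\"obius map sending five of the $u_i$ to five of the $u_i$.

This map preserves cross-ratios. By algebraic independence, an equality between two cross-ratios of the $u_i$ is an identity between rational functions, so both cross-ratios involve the same four variables. Thus each four-element subset of the five points is mapped to itself. It follows that all five points are fixed. The map is then the identity, which preserves orientation, and this is a contradiction.
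\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint. Central limit theorem for linear groups. \emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{BL} P. Bougerol and J. Lacroix. \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, 1985.

\bibitem{Bu} V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang and Z. Zhang. Localization for the one-dimensional Anderson model via positivity and large deviations for the Lyapunov exponent. \emph{Trans. Amer. Math. Soc.} 372 (2019), 3619--3667.

\bibitem{Ca} R. Carmona. One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types. \emph{J. Funct. Anal.} 51 (1983), 229--258.

\bibitem{CKM} R. Carmona, A. Klein and F. Martinelli. Anderson localization for Bernoulli and other singular potentials. \emph{Comm. Math. Phys.} 108 (1987), 41--66.

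\bibitem{DG} B. Derrida and E. Gardner. Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions. \emph{J. Physique} 45 (1984), 1283--1295.

\bibitem{Fu} H. Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem{FK} H. Furstenberg and Y. Kifer. Random matrix products and measures on projective spaces. \emph{Israel J. Math.} 46 (1983), 12--32.

\bibitem{GZ} L. Ge and X. Zhao. Exponential dynamical localization in expectation for the one dimensional Anderson model. \emph{J. Spectr. Theory} 10 (2020), 887--904.

\bibitem{Go} A. A. Gogolin. Electron density distribution for localized states in a one-dimensional disordered system. \emph{Sov. Phys. JETP} 44 (1976), 1003.

\bibitem{JK} S. Jitomirskaya and H. Kr\"uger. Exponential dynamical localization for the almost Mathieu operator. \emph{Comm. Math. Phys.} 322 (2013), 877--882.

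\bibitem{JKL} S. Jitomirskaya, H. Kr\"uger and W. Liu. Exact dynamical decay rate for the almost Mathieu operator. \emph{Math. Res. Lett.} 27 (2020), 789--808.

\bibitem{JS} S. Jitomirskaya and B. Simon. Operators with singular continuous spectrum III. Almost periodic Schr\"odinger operators. \emph{Comm. Math. Phys.} 165 (1994), 201--205.

\bibitem{JZ} S. Jitomirskaya and X. Zhu. Large deviations of the Lyapunov exponent and localization for the 1D Anderson model. \emph{Comm. Math. Phys.} 370 (2019), 311--324.

\bibitem{KW} M. Kappus and F. Wegner. Anomaly in the band centre of the one-dimensional Anderson model. \emph{Z. Phys. B} 45 (1981), 15--21.

\bibitem{Ka} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{KLP} W. Kirsch, O. Lenoble and L. Pastur. On the Mott formula for the a.c.\ conductivity and binary correlators in the strong localization regime of disordered systems. \emph{J. Phys. A} 36 (2003), 12157--12180.

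\bibitem{KS} H. Kunz and B. Souillard. Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires. \emph{Comm. Math. Phys.} 78 (1980), 201--246.

\bibitem{Ma} D. Macera. Non-Lyapunov annealed decay for 1d Anderson eigenfunctions. arXiv:2307.07626, 2023.

\bibitem{MM} F. Martinelli and L. Micheli. On the large-coupling-constant behavior of the Liapunov exponent in a binary alloy. \emph{J. Stat. Phys.} 48 (1987), 1--18.

\bibitem{PF} L. Pastur and A. Figotin. \emph{Spectra of Random and Almost-Periodic Operators}. Springer, 1992.

\bibitem{Ru} T. Rush. Frostman dimension of Furstenberg measure for $\mathrm{SL}(2,\R)$ random matrix products. arXiv:2601.14061, 2026.

\bibitem{SB} H. Schulz-Baldes. Lyapunov exponents at anomalies of $\mathrm{SL}(2,\R)$-actions. \emph{Oper. Theory Adv. Appl.} 174 (2007), 159--172.

\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff. Some harmonic analysis questions suggested by Anderson--Bernoulli models. \emph{Geom. Funct. Anal.} 8 (1998), 932--964.

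\end{thebibliography}

\end{document}
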